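# Vortex pinning by a columnar defect of arbitrary strength in planar superconductors with point disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single columnar pin in a $(1+1)$-dimensional vortex glass is known to be irrelevant to lowest order in its strength. We remove the restriction to weak pins. Near the glass transition we obtain a one-loop flow equation valid for any pin strength. We then describe the glass by its scale-dependent quenched random force and treat the pin without approximation. We prove that the number of vortices held back from tilting in a transverse field is bounded by a constant independent of the pin strength, temperature, field and sample size. This holds however small the amplitude of the super-roughness, and also for sufficiently strong short-range forward scattering. The bound follows from an exact decomposition, in which disorder breaks the pin into finite pieces with independent random phases. In the glass, density oscillations around any pin decay faster than every power of the distance.

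## I. INTRODUCTION

A planar array of flux lines is a classical counterpart of a Luttinger liquid, with a parameter $g$ proportional to the temperature. A columnar defect plays the role of a static impurity. In a clean sample it is relevant for $g<1$ [1]. The number $N_p$ of vortices that it keeps from following a weak transverse field then grows in proportion to the sample size [2], and the lines tilt only by forming solitons along the defect [3].

Point disorder also becomes relevant at $g=1$. It produces a vortex glass in which displacements grow as $\ln^2 r$ [4–6]. This super-roughness has been seen numerically at zero and at finite temperature [7,8]. In the renormalization group (RG) it arises from a quenched random force whose strength $\kappa(l)$ grows linearly with the logarithm $l$ of the length scale.

Polkovnikov, Kafri and Nelson [9] studied the two kinds of pinning together. They found that the pin is irrelevant on both sides of the transition. They also found that $N_p$ is finite in the glass, so that it peaks at $g=1$. Their flow equation is linear in the pin strength, and they compute $N_p$ to second order in it.

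The behavior of a pin of finite strength does not follow from this. The stability of the unpinned fixed point does not exclude a pinned phase at strong coupling. For weak disorder, the flow of Ref. [9] itself amplifies the pin by a large factor before suppressing it. An expansion in the ratio of pin strength to temperature also fails at low temperature. To our knowledge, strong pins have been analyzed only without point disorder [2,3], or for the different problem of defect planes in three dimensions [10].

In this paper we treat pins of any strength. Our main result is the bound
$$N_p(h)\le 160\,n_0K_0^2 . \tag{1}$$
Here $n_0$ is the vortex density, $h$ is the transverse field, and the length $K_0$ depends only on the spectrum of the random force. The bound is uniform in the pin strength and temperature, so it includes an infinitely strong pin and the limit $T\to0$.

Equation (1) is a theorem for the lattice model of Sec. II. That model represents the glass by a Gaussian force of strength $\kappa(l)$, which is also the description from which Ref. [9] computes $N_p$. This representation of the bulk is the standard RG one, and we do not prove it from a model with backscattering alone. For that model we give a separate one-loop calculation near $g=1$.

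The proof concerns a Gaussian field observed modulo one. The loss of information in such an observation was studied in two dimensions by Garban and Sepúlveda [11]. Garban [12] showed that the integer constraint in the long-range discrete Gaussian chain is invisible at high temperature. We need an exact representation instead, including for fields that fluctuate very little at short distances. Averaging over one long-wavelength mode at a time is an idea of Fröhlich and Spencer [13]. Our recursion with overlapping blocks is adapted from Duminil-Copin, Garban and Tassion [14].

Section II defines the model, and Sec. III derives the flow of a pin of arbitrary strength. Section IV bounds the density oscillations and constructs the decomposition of the pin. Section V proves Eq. (1), and Sec. VI summarizes. Two estimates are given in the appendices.

## II. MODEL

Let $u(x,\tau)$ be the displacement in units of the vortex spacing. We place it on a rectangular piece of the square lattice with free boundaries, $1\le\tau\le L$, $L\geq2$, and any width. The pin occupies the column $x=0$. The free energy of a configuration is
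$$\mathcal F=\frac A2\sum_e(\nabla_eu-f_e-h_e)^2+\sum_{\mathbf r}U_{\mathbf r}\cos[2\pi u(\mathbf r)+\beta_{\mathbf r}]+\sum_\tau V\big(u(0,\tau)\big). \tag{2}$$
The first sum runs over bonds, with $h_e=h$ on bonds along $\tau$ and $h_e=0$ otherwise. The Luttinger parameter is $g=\pi T/A$. Configurations differing by a global integer are identified.

The pin potential $V$ is any continuous even function of period one. Reference [9] takes $V\propto\cos2\pi u$. The phases $\beta_{\mathbf r}$ are independent and uniform. The backscattering amplitudes $U_{\mathbf r}$ have any distribution with finite $\overline{|U|}$.

The force $f$ is a centered stationary Gaussian field, and $f$, $U$ and $\beta$ are mutually independent. The two components of $f$ are independent. Each has the integrable spectral density $\kappa(l)/\pi$, where
$$l=\ln\frac{\pi}{\max(|k_x|,|k_\tau|)} .$$
Averaging over $f$ gives the off-diagonal replica stiffness of Refs. [4,9]. For $U=V=h=0$ one recovers, at large $r$, the correlator used in Ref. [9],
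$$\overline{\langle e^{2\pi i[u(\mathbf r)-u(0)]}\rangle}\sim\exp\Big\{-2\int_0^{\ln r}[g+\kappa(l)]\,dl\Big\}. \tag{3}$$
Brackets denote thermal averages and the overbar denotes the disorder average.

We consider two situations.

*Case I, vortex glass.* For some $c>0$, however small, $\kappa(l)\ge c(1+l)$ for all $l\geq0$. The running coupling in the glass increases monotonically and is asymptotically linear in $l$. It therefore satisfies this condition as soon as $\kappa(0)>0$. That is so if there is any bare forward scattering, or if the lattice spacing is chosen slightly above the microscopic cutoff.

*Case II, strong forward scattering.* Here $\kappa(l)\ge\kappa_*=16\pi^2\times10^3$. This includes a force that is uncorrelated from bond to bond, and it requires no RG input. We have made no attempt to optimize $\kappa_*$.

Following Refs. [2,9], we define the pinning number by the deficit of tilt, here averaged along the sample:
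$$N_p(h)=\frac{n_0}{(L-1)h}\sum_{e\parallel\tau}\Big(h-\overline{\langle\nabla_eu\rangle}\Big). \tag{4}$$

## III. RENORMALIZATION GROUP FLOW EQUATIONS

This section is perturbative in $\epsilon=1-g$ and in the disorder, but not in the pin. The proofs in later sections do not use it.

Let $\Delta$ be the dimensionless backscattering strength. The equations of Refs. [4,9] are
$$\frac{d\Delta}{dl}=2\Delta(\epsilon-\Delta),\qquad \frac{d\kappa}{dl}=\Delta^2,\qquad \frac{dV}{dl}=(\epsilon-\Delta-\kappa)V, \tag{5}$$
and the last holds only for small $V$.

At $\epsilon=\Delta=\kappa=0$, each replica is a free Fermi gas. A pin of any strength is then described exactly by a reflection probability $R$. Matveev, Yue and Glazman [15] showed that a weak local interaction converts the Friedel oscillation into a $2k_F$ potential of amplitude proportional to $\sqrt R/|x|$. Scattering from this potential gives $dR/dl=2\gamma R(1-R)$, where $\gamma$ is linear in the interaction and independent of $R$.

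The same argument applies to the replicated problem. Write $O_\alpha=\Psi_{R\alpha}^\dagger\Psi_{L\alpha}$ for the backscattering operator in replica $\alpha$. There are three kinds of perturbation:

1. The $\epsilon$ term and the diagonal part of the $\kappa$ term are proportional to $O_\alpha^\dagger O_\alpha$.
2. The $\Delta$ term is proportional to $\sum_{\alpha\ne\beta}O_\alpha^\dagger O_\beta$.
3. The off-diagonal part of the $\kappa$ term couples smooth densities in different replicas. It has no oscillating contraction.

Thus the only logarithmic first-order contribution comes from the contraction $\langle O_\beta\rangle\propto\sqrt R/|x|$. It produces the potential of Ref. [15], with a coefficient linear in $\epsilon$, $\Delta$ and $\kappa$. Operators on the pin that couple two replicas have dimension at least two at the free fermion point and are irrelevant.

Since $\gamma$ does not depend on $R$, it is fixed by Eq. (5) in the limit $R\propto V^2\to0$. Hence
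$$\frac{dR}{dl}=2(\epsilon-\Delta-\kappa)\,R(1-R). \tag{6}$$
Using the first of Eqs. (5), this integrates to
$$\frac{R(l)}{1-R(l)}=\frac{R_0}{1-R_0}\,\frac{\Delta(l)}{\Delta_0}\,\exp\Big[-2\int_0^l\kappa(l')\,dl'\Big]. \tag{7}$$

*High-temperature and critical phases ($g\ge1$).* Every $R_0<1$ flows to zero. The weak-pin law $N_p\propto L^{3-2g-2\kappa(\infty)}$ of Ref. [9], valid when the exponent is positive, therefore holds asymptotically for any pin.

*Low-temperature phase ($g<1$).* Take $\kappa(0)=0$ and $\Delta_0\ll\epsilon R_0$. The pin first becomes almost opaque, leaving the range of Eq. (5). Beyond $l_0=(2\epsilon)^{-1}\ln(\epsilon/\Delta_0)$ we have $\Delta\simeq\epsilon$ and $\kappa\simeq\epsilon^2(l-l_0)$. The pin then becomes transparent again at
$$l_d\simeq l_0+\frac1\epsilon\left[\ln\frac{\epsilon R_0}{\Delta_0(1-R_0)}\right]^{1/2}. \tag{8}$$
This result is controlled when $\kappa(l_d)\ll1$, that is, when the logarithm is much smaller than $\epsilon^{-2}$. The methods below apply to Eq. (2) with no such restriction.

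## IV. DENSITY OSCILLATIONS AND THE DECOMPOSITION OF THE PIN

### A. Density oscillations near the pin

Let $\zeta$ minimize $\sum_e(\nabla_e\zeta-f_e)^2$, with $\zeta(0,1)=0$. Substitute $u=\tilde u+\zeta+h\tau$. Up to a term independent of $\tilde u$ and $h$, Eq. (2) becomes
$$\frac A2\sum_e(\nabla_e\tilde u)^2+\sum_{\mathbf r}U_{\mathbf r}\cos[2\pi\tilde u(\mathbf r)+\beta'_{\mathbf r}]+\sum_\tau V\big(\tilde u(0,\tau)+\varphi_\tau\big), \tag{9}$$
where $\varphi_\tau=\zeta(0,\tau)+h\tau$. The shifted phases $\beta'$ are again independent, uniform, and independent of $f$. This is the statistical tilt symmetry [6]. After averaging over $U$ and $\beta'$, the force and the field affect $\tilde u$ only through the pin phases $\varphi$.

The amplitude of the Friedel oscillation is proportional to $\overline{\langle e^{2\pi iu(x,\tau)}\rangle}$. Condition on the values of $\zeta$ on the pin. Then $\zeta(x,\tau)$ is Gaussian with some variance $\sigma^2$, and the averaged $\langle e^{2\pi i\tilde u}\rangle$ is a fixed number of modulus at most one. The amplitude is therefore at most $e^{-2\pi^2\sigma^2}$.

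The variance $\sigma^2$ is the minimum of ${\rm Var}(Q\cdot\zeta)$ over neutral $Q$ consisting of a unit charge at $(x,\tau)$ and arbitrary charges on the pin. For such $Q$, the average of $|\hat Q|^2$ over $\pm k_x$ is at least $\sin^2k_xx$. Equation (A1) below then gives
$$\sigma^2\ge\int\frac{d^2k}{(2\pi)^2}\,\frac{\kappa(l)}{\pi}\,\frac{\sin^2k_xx}{\lambda(\mathbf k)},\qquad \lambda(\mathbf k)=4\sin^2\frac{k_x}2+4\sin^2\frac{k_\tau}2 .$$
In Case I the right side is at least $[1-o(1)]\,c\ln^2|x|/8\pi^2$. For every $V$, $T$, $U$ and $h$ we obtain
$$\Big|\overline{\langle e^{2\pi iu(x,\tau)}\rangle}\Big|\le\exp\Big\{-\frac c4\,[1-o(1)]\ln^2|x|\Big\}. \tag{10}$$
A strong pin in a clean sample gives the much slower decay $|x|^{-g}$ [2].

### B. Cuts

Label the bonds of the pin by $b=1,\dots,L-1$, and let $\theta_b=\zeta(0,b+1)-\zeta(0,b)$. Set $p=10^{-8}$ and $K_i=8^iK_0$. Here $K_0=2^{m_0}$ equals one in Case II and depends only on $c$ in Case I.

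We will generate $\theta$ modulo one with the help of independent coin tosses. The coins determine a set of bonds of the pin, called *cuts*, with two properties.

**(i)** Given the coins, the distribution of $\theta$ modulo one is unchanged when arbitrary constants are added to the $\theta_b$ on the cuts.

**(ii)** The probability that $3K_i$ given consecutive bonds of the pin contain no cut is at most $4p\,8^{-6i}$.

Property (i) says that the pieces of the pin between cuts have independent uniform relative phases. Property (ii) says that these pieces are short.

We begin with a lower bound on the fluctuations of $\theta$. For a real function $\psi$ on the integers, let $w_{m,j}\cdot\psi$ be its average over $[j2^m,(j+1)2^m)$ minus its average over the next interval of the same length. Appendix A shows that, for $\psi$ supported on the bonds of the pin,
$${\rm Var}(\psi\cdot\theta)\ge\mathcal D(\psi)\equiv\sum_{m\ge0}v_m\sum_j(w_{m,j}\cdot\psi)^2 . \tag{11}$$
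Here $v_m=c(1+m)/24\pi^2$ in Case I and $v_m=10^3$ in Case II.

Extend the line of bonds to a long finite window. Let $\Gamma$ be a centered Gaussian vector on the window with ${\rm Var}(\psi\cdot\Gamma)=\mathcal D(\psi)$. By Eq. (11), $\theta$ is distributed as the restriction of $\Gamma$ to the pin plus an independent Gaussian vector.

### C. The elementary step

At each stage of the construction the window is partitioned into *clusters* of bonds. Given the coins tossed so far, $\theta$ is distributed modulo one as the restriction of
$$Y+\Omega+\Gamma' . \tag{12}$$
The three terms are independent. The vector $\Gamma'$ is the Gaussian part of $\Gamma$ not yet used, and $Y$ is arbitrary. The vector $\Omega$ is uniform among all vectors modulo one whose sum over each cluster vanishes. Initially the clusters are single bonds, $\Omega=0$ and $\Gamma'=\Gamma$.

A *trial* of strength $s$ involves two probability distributions $\mu$ and $\mu'$, each supported in a single cluster. We split off an independent mode,
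$$\Gamma'=\xi(\mu-\mu')+\Gamma'',$$
where $\xi$ is Gaussian with variance $s^2$.

Choose bonds $b$ and $b'$ in the two clusters, with unit vectors $\delta_b$ and $\delta_{b'}$. The vectors $\xi(\mu-\delta_b)$ and $\xi(\mu'-\delta_{b'})$ sum to zero on every cluster, so they can be absorbed into $\Omega$. The mode can thus be replaced by $\xi(\delta_b-\delta_{b'})$, which depends only on $\xi$ modulo one.

Let $\rho(s)$ be the minimum of the density of $\xi$ modulo one. The Fourier series of this density, and the largest term in its sum over images, give respectively
$$\rho(s)\ge1-3e^{-2\pi^2s^2},\qquad \rho(s)\ge(2\pi s^2)^{-1/2}e^{-1/(8s^2)} . \tag{13}$$
In particular $\rho(1)>1-p$.

We now generate $\xi$ modulo one by tossing a coin. With probability $\rho(s)$ the trial succeeds and $\xi$ is uniform. Then $\Omega+\xi(\delta_b-\delta_{b'})$ is the uniform vector for the partition in which the two clusters are merged. Otherwise $\xi$ is drawn from the remaining distribution, and we add $\xi(\delta_b-\delta_{b'})$ to $Y$. In both cases the form (12) is preserved exactly.

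Later trials may depend on earlier coins. The only requirement is that the unused covariance remain nonnegative. For every outcome of the coins and every $\psi$, we need
$$\sum_{\rm trials}s^2\,[(\mu-\mu')\cdot\psi]^2\le\mathcal D(\psi). \tag{14}$$

At the end, we call a bond $b$ of the pin a cut if its cluster contains a bond $b'$ outside the pin. The distribution of $\Omega$ is invariant under adding any multiple of $\delta_b-\delta_{b'}$. On the pin this changes only $\theta_b$, which proves (i).

### D. Block construction

Divide the window into *leaves* $[jK_0,(j+1)K_0)$. Each leaf is independently good or bad, and is bad with probability at most $p$. A good leaf has a *core*, which is a nonempty set of its bonds lying in one cluster, and a distribution $\mu$ on that core. In Case II the leaves are single bonds and all are good. In Case I the cores are produced by the trials described in Appendix B.

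The blocks of level $i$ are the intervals $[jK_i,(j+2)K_i)$, so neighboring blocks overlap by half [14]. Each block has its own coin. All trials between leaves or blocks have $s=1$.

A block of level zero consists of two leaves. If both are good, we make a trial between them, and the block is good if the trial succeeds. Otherwise the block is bad. A good block has as its core the union of the two cores, and as its distribution the average of the two distributions.

A block of level $i+1$ contains 15 sub-blocks of level $i$. It is classified as follows.

1. If two disjoint sub-blocks are bad, the block is bad.
2. Otherwise at most two sub-blocks are bad, and they are consecutive. If they have good sub-blocks on both sides, we make one trial between the nearest good sub-block on each side. The block is bad if this trial fails.
3. In all remaining cases the block is good.

The core of a good block is the union of the cores of its good sub-blocks. Of its eight disjoint sub-blocks, at least seven are good. Its distribution $\mu_B$ is the average of the distributions of the first seven of these. Appendix B verifies Eq. (14) for this sequence of trials.

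By induction, each core lies in a single cluster, and overlapping good blocks of the same level have intersecting cores. Indeed, two such blocks share a leaf at level zero. At higher levels they share seven sub-blocks, of which at least five are good. Within a good block, consecutive good sub-blocks are therefore already in the same cluster, and the trial joins the two sides of a gap.

Let $P_i$ be the probability that a block of level $i$ is bad. Disjoint blocks depend on different coins, so
$$P_0\le3p,\qquad P_{i+1}\le105P_i^2+15\,pP_i .$$
Since $330p<8^{-6}$, it follows that
$$P_i\le3p\,8^{-6i}. \tag{15}$$

We stop at a level $N$ with $K_{N-1}\ge L$. The window is the union of the blocks of level $N$ that meet the pin. The core of a good block of level $N$ meets seven disjoint sub-blocks, while the pin meets at most two of them. This core therefore contains a bond outside the pin.

Any $3K_i$ consecutive bonds of the pin contain a block of level $i$. Choose a nested sequence of blocks from this one up to level $N$. If all of them are good, the core of the first consists of cuts. The probability that one of them is bad is at most $\sum_{i'\ge i}P_{i'}\le4p\,8^{-6i}$, which proves (ii).

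## V. RESPONSE TO A TRANSVERSE MAGNETIC FIELD

### A. Free energy

Let $\Phi(\varphi)$ be $-T\ln Z$ for Eq. (9), averaged over $U$ and $\beta'$. It has period one in each $\varphi_\tau$. It is also unchanged by a common shift of all the $\varphi_\tau$, which can be absorbed into $\tilde u$ and $\beta'$. Hence $\Phi$ depends only on the increments $\theta_b+h$ modulo one. Up to a constant, the fully averaged free energy is
$$F(h)=\overline{\Phi(\zeta+h\tau)},$$
with the argument evaluated on the pin.

Let $\chi$ be any function on the pin, extended by zero to the rest of the sample. In $\Phi(\varphi+t\chi)$, change variables from $\tilde u$ to $\tilde u+t\chi$. This removes $t$ from the pin term and leaves the distribution of $\beta'$ unchanged. The elastic term acquires a part linear in $t$ and the constant $\frac A2t^2\sum_e(\nabla_e\chi)^2$. The logarithm of a Laplace transform is convex, so
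$$\Phi(\varphi+t\chi)-\frac A2\,t^2\sum_e(\nabla_e\chi)^2\quad\text{is concave in }t . \tag{16}$$
This holds for every $V$ and $T$.

Now let $\chi_\tau$ be the number of consecutive bonds of the pin immediately below $\tau$ that are not cuts. This sawtooth has unit slope except on the cuts. Given the coins, property (i) shows that $\theta+h$ and $\theta+h\nabla\chi$ have the same distribution modulo one. Therefore, for all $h$,
$$F(h)=\overline{\Phi(\zeta+h\chi)} . \tag{17}$$
The average now includes the coins, and the joint distribution of $\zeta$ modulo one and $\chi$ does not depend on $h$. The uniform tilt of the pin phases has been replaced by a sawtooth of bounded mean square.

### B. Number of pinned vortex lines

Property (ii) gives
$$\overline{\chi_\tau^2}\le(3K_0)^2+\sum_{i\ge0}(3K_{i+1})^2\,4p\,8^{-6i}\le10K_0^2 .$$
Each site has at most four neighbors, so $\sum_e(\nabla_e\chi)^2\le8\sum_\tau\chi_\tau^2$. Equations (16) and (17) then show that
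$$F(h)-40\,AK_0^2Lh^2\quad\text{is concave in }h. \tag{18}$$

The symmetry $(u,f,\beta,h)\to-(u,f,\beta,h)$ makes $F$ even, so $F'(0)=0$. Thus $F'(h)/h\le80AK_0^2L$. Differentiating Eq. (2) and comparing with Eq. (4) gives
$$F'(h)=A(L-1)\,h\,N_p(h)/n_0 .$$
Since $L\le2(L-1)$, we arrive at
$$N_p(h)\le160\,n_0K_0^2 ,$$
which is Eq. (1).

In a sample of width $L_x$ the pinned fraction is at most $160K_0^2/L_x$, whereas in a clean sample with $g<1$ it stays finite [2]. Equation (18) also bounds the free energy cost of tilting, per unit length of the pin, by $40AK_0^2h^2$. The logarithmic soliton energy of the clean pinned phase [3] is therefore absent.

The proof uses only that the pin energy is even, periodic in each $u(0,\tau)$, and independent of the bulk disorder. It applies unchanged to a pin whose strength varies along its length.

Equation (1) is an upper bound and does not determine the value of $N_p$. In Case I, Appendix B gives $\ln K_0=O(c^{-3}\ln^2c^{-1})$ for small $c$. This is presumably far from optimal, since the weak-pin estimate of Ref. [9] corresponds to $\ln N_p\sim1/c$.

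## VI. CONCLUSIONS

We have extended the irrelevance of a columnar pin in a planar vortex glass from infinitesimal to arbitrary pin strength. Near the transition, Eq. (6) follows the pin into the nearly opaque regime and back to transparency. For the model (2), we proved that a super-rough random force of any amplitude limits the pin to a bounded number of vortices. The bound holds at all temperatures and with any additional backscattering, so this model has no pinned phase at strong coupling.

Just above the transition, $N_p$ diverges with the sample size for every pin. The peak in pinning at $g=1$ predicted in Ref. [9] is thus not restricted to weak defects.

Two questions remain open. One is the optimal threshold $\kappa_*$ for short-range forward scattering. The other is a proof of Eq. (1) for backscattering alone, without representing the force it generates by an independent Gaussian field.

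## APPENDIX A: FLUCTUATIONS OF THE PHASE ALONG THE PIN

Let $Q$ be a neutral charge distribution in the sample, and let $I$ be the gradient flow in the sample with source $Q$. The definition of $\zeta$ gives $Q\cdot\zeta=\sum_ef_eI_e$. Extend $I$ by zero outside the sample. Since $Q$ is its divergence, $|\hat Q|^2\le\lambda(\mathbf k)(|\hat I_x|^2+|\hat I_\tau|^2)$. Hence
$${\rm Var}(Q\cdot\zeta)\ge\int\frac{d^2k}{(2\pi)^2}\,\frac{\kappa(l)}\pi\,\frac{|\hat Q|^2}{\lambda(\mathbf k)} . \tag{A1}$$

For $Q\cdot\zeta=\psi\cdot\theta$ we have $|\hat Q|^2=4\sin^2(k_\tau/2)|\hat\psi(k_\tau)|^2$. Keep only $|k_x|\le|k_\tau|$, where $\lambda\le8\sin^2(k_\tau/2)$. Then
$${\rm Var}(\psi\cdot\theta)\ge\int_{-\pi}^\pi\frac{dk}{2\pi}\,|\hat\psi|^2\,\frac{|k|}{2\pi^2}\,\kappa\Big(\ln\frac\pi{|k|}\Big). \tag{A2}$$

On the other hand, the Cauchy–Schwarz inequality gives
$$\sum_j(w_{m,j}\cdot\psi)^2\le2^{-m}\sum_b(\psi_b-\psi_{b+2^m})^2\le\int\frac{dk}{2\pi}|\hat\psi|^2\,t_m(k),$$
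with $t_m=2^{-m}\min(4,4^mk^2)$. Splitting the sums over $m$ at $2^m=2/|k|$, we find
$$\sum_mt_m\le8|k|,\qquad \sum_m(1+m)t_m\le8|k|\Big(2+\log_2\frac2{|k|}\Big)\le12|k|\Big(1+\ln\frac\pi{|k|}\Big).$$
Comparison with Eq. (A2) proves Eq. (11) in Cases II and I, respectively.

## APPENDIX B: VARIANCE USED BY THE TRIALS

We write $\bar\psi_J$ for the average of $\psi$ over an interval $J$. For a good leaf or block $B$, let $X_B=\mu_B\cdot\psi-\bar\psi_B$. Let $\mathcal D_{\rm leaf}$ be the sum of the terms of $\mathcal D$ whose vector $w_{m,j}$ is supported in a given leaf. All such terms have $m<m_0$.

We need three properties of the leaves:

- (a) The trials inside a leaf contribute at most $\mathcal D_{\rm leaf}/2$ to Eq. (14).
- (b) A good leaf has $X^2\le\mathcal D_{\rm leaf}/40$.
- (c) $v_m\ge10^3$ for $m\ge m_0$.

In Case II they hold trivially with $m_0=0$.

### 1. Leaves in Case I

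For an integer $a$, put $E=2+\sum_{m\le a}1/v_m$. Let $q$ be the power of two with $20E\le q<40E$. Since $E$ grows as $\ln a$ and $v_a$ grows linearly, we can choose $a$ so that
$$q\le2^a,\qquad v_a\ge20(40E^2+1).$$
For small $c$ this is possible with $a=O(c^{-3}\ln^2c^{-1})$. Set $m_0=a+\lceil qE\rceil$ and $2^{a'}=2^a/q$. Property (c) follows from $E\ge2$.

Divide each leaf into intervals of length $2^a$. In each interval, mark the first bond of each of the $q$ subintervals of length $2^{a'}$. Make a trial with $s^2=1/(4E)$ between every two consecutive marked bonds of the interval, taking $\mu$ and $\mu'$ to be point masses.

If $J$ is a dyadic interval of length $2^m$ and $J^+$ is its parent, then
$$\bar\psi_J-\bar\psi_{J^+}=\pm\tfrac12\,w_{m,j}\cdot\psi , \tag{B1}$$
where $w_{m,j}$ compares the two halves of $J^+$. For consecutive marked bonds, $\psi_b-\psi_{b'}$ is thus the sum of two chains of such terms with $m<a'$ and one term $w_{a',j}\cdot\psi$. By the Cauchy–Schwarz inequality,
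$$(\psi_b-\psi_{b'})^2\le E\sum v_m(w_{m,j}\cdot\psi)^2,$$
where the sum runs over the terms that occur. Each term occurs in at most two trials, which proves (a).

By Eq. (13), each trial succeeds with probability at least $e^{-E/2}$. All the trials in one interval therefore succeed with probability at least $e^{-qE/2}$. Call the leaf good if this happens in at least one of its intervals, of which there are at least $2^{qE}$. Since $qE\ge80$, the leaf is bad with probability at most
$$\exp\big(-2^{qE}e^{-qE/2}\big)<p .$$
The core is the set of marked bonds of the first successful interval, and $\mu$ is uniform on it.

Expand $X$ using Eq. (B1). For each $m<a'$ there are $q$ distinct terms with coefficient $1/(2q)$. For each $m$ with $a\le m<m_0$ there is one term with coefficient $\pm1/2$. There are no other terms. The Cauchy–Schwarz inequality gives
$$X^2\le\Big(\frac E{4q}+\frac{m_0-a}{4v_a}\Big)\mathcal D_{\rm leaf}\le\Big(\frac1{80}+\frac1{80}\Big)\mathcal D_{\rm leaf},$$
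which is (b).

### 2. Blocks

Let $S_*$ be the sum of $X^2$ over good leaves, and let $S_i$ be the sum over good blocks of level $i$. Let $d_i=\sum_j(w_{m,j}\cdot\psi)^2$ with $2^m=K_i$. Every leaf or block lies in at most two blocks of the next level. In particular $S_0\le S_*$.

A block $B$ of level $i+1$ consists of 16 cells of length $K_i$. Let $d_B$ be the sum of the 15 squared differences between the averages of $\psi$ over its adjacent cells, so that $\sum_Bd_B\le2d_i$. Any two convex combinations of these cell averages differ by at most $\sqrt{15d_B}$. With $B'$ running over the seven sub-blocks that define $\mu_B$, we have
$$X_B^2\le\frac27\sum_{B'}X_{B'}^2+30\,d_B .$$
Summing over $B$ gives $S_{i+1}\le\frac47S_i+60d_i$, and hence
$$\sum_iS_i\le\frac73\Big(S_*+60\sum_id_i\Big). \tag{B2}$$

A trial between sub-blocks $B'$ and $B''$ of $B$ contributes at most $3(X_{B'}^2+X_{B''}^2+15d_B)$ to Eq. (14). Each block makes at most one trial, so level $i+1$ contributes at most $6S_i+90d_i$. In the same way, level zero contributes at most $6S_*+3d_0$. By Eq. (B2), the total from all blocks is at most
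$$20S_*+933\sum_id_i .$$

By (b), the first term is at most $\frac12\sum\mathcal D_{\rm leaf}$. By (a), the other half of $\sum\mathcal D_{\rm leaf}$ covers the trials inside the leaves. By (c), the second term is bounded by the part of $\mathcal D$ with $m\ge m_0$. This proves Eq. (14) for every outcome of the coins.
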